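\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheoremstyle{upright}{5pt}{3pt}{}{0pt}{\scshape}{.}{5pt}{}
\newtheoremstyle{slanted}{5pt}{3pt}{\itshape}{0pt}{\scshape}{.}{5pt}{}
\swapnumbers
\theoremstyle{slanted}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{upright}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\Ga}{\mathit\Gamma}
\newcommand{\Da}{\mathit\Delta}
\newcommand{\La}{\mathit\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\wB}{\widehat B}
\newcommand{\dv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
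\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Tilted algebras]{\sc A numerical characterization of tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a quadratic form to each finite full subquiver of the Auslander-Reiten quiver of an artin algebra. Its value at the lengths of the modules bounds the length of the algebra modulo their annihilator, and we determine when this bound is attained. Consequently, tilted algebras and many tilted quotient algebras can be recognized from dimension vectors, with no hypothesis on cuts, maps or faithfulness.
\end{abstract}

\section*{Introduction}

The tilted algebras of Happel and Ringel \cite{HaR} are the artin algebras which admit a slice; see \cite[(4.2)]{Rin}. This criterion, like those in \cite{Bak, JMS}, involves all indecomposable modules. Liu \cite{Liu1} and Skowro\'nski \cite{Sko2} showed that it suffices to find a faithful section $\Da$ in an Auslander-Reiten component with $\Hom_A(X,\tau Y)=0$ for $X,Y\in\Da$, and Assem \cite{Ass} extended this to left sections. Liu then proved that a faithful {\it cut} with the same vanishing property is enough; see \cite[(2.6)]{Liu2}. Cuts with this property have since been studied under the name of $\tau$-slices; see \cite{Tre, GT}. In a parallel development, Reiten and Skowro\'nski \cite{RS} used multisections to characterize generalized double tilted algebras.

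\medskip

These criteria in the Auslander-Reiten quiver all make three demands: a closure condition on the neighbors of $\Da$, the vanishing of certain maps, and faithfulness. We shall replace all three by arithmetic. To state the result in the simplest setting, let $A$ be a basic algebra over an algebraically closed field, with $n$ simple modules. Take a finite full subquiver $\Da$ of the Auslander-Reiten quiver in which all paths are sectional, let $q$ be the Tits form of the quiver $\Da$, and write the dimension vectors of the modules in $\Da$ as the rows of a matrix, with columns $x_1,\ldots,x_n$. Then $A$ is tilted if and only if $\Da$ can be chosen so that
$$x_1,\ldots,x_n \mbox{ are distinct},\qquad q(x_1)=\cdots=q(x_n)=1,\qquad q(x_1+\cdots+x_n)\ge \dim A.$$
None of these conditions can be omitted. Theorem \ref{main} establishes the criterion for all artin algebras.

\medskip

The criterion rests on an inequality which holds for {\it every} finite full subquiver $\Da$: once the meshes are taken into account, the value of $q$ at the lengths of the modules in $\Da$ is at least the length of $A/\ann(\Da)$. Theorem \ref{equality} describes the case of equality. It yields both main theorems of \cite{Liu2} under half of the axioms for a cut, and shows that the connected algebras which attain the bound on a faithful subquiver are exactly the generalized double tilted ones. Weak convexity, which is used throughout, comes from \cite{Liu2}. Our form is modelled on the Tits form of a quiver with relations \cite{Bon}, and reducing almost split sequences modulo a subcategory is a standard device; see, for instance, \cite{Iya}.

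\section{Preliminaries}

Let $A$ be an artin algebra over a commutative artinian ring $R$. Modules are finitely generated left modules, $\ell$ is the length over $R$, and $D$ is the usual duality. We fix primitive idempotents $e_1,\ldots,e_n$ such that $Ae_1,\ldots,Ae_n$ represent the isomorphism classes of indecomposable projective modules, and put $d_i=\ell(e_iAe_i/\rad(e_iAe_i))$. The Auslander-Reiten quiver is $\Ga_A$, with translations $\tau$ and $\tau^-$, which vanish on projective and on injective modules, respectively. For $Y,Z\in\Ga_A$, put $c_Z=\ell(\End(Z)/\rad\End(Z))$ and $\Irr(Y,Z)=\rad(Y,Z)/\rad^2(Y,Z)$. Our general reference is \cite{ARS}.

\medskip

All subquivers are full and non-empty. A subquiver $\Da$ of $\Ga_A$ is {\it faithful} if the common annihilator $\ann(\Da)$ of its modules is zero, {\it sincere} if all simple modules occur as composition factors of its modules, and {\it sectional} if it contains no path $\tau Z\to Y\to Z$. It is {\it convex} if each chain of non-zero non-invertible maps between indecomposable modules which starts and ends in $\Da$ stays in $\Da$. It is {\it weakly convex} if this holds for the chains with non-zero composite.

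\begin{Defn}
A subquiver $\Da$ of $\Ga_A$ is a {\it half-cut} if, for each arrow $X\to Y$ with $Y\in\Da$, at least one of $X$ and $\tau^-X$ lies in $\Da$. A {\it thick slice} is a finite, faithful and convex half-cut.
\end{Defn}

A {\it cut} in the sense of \cite[(2.1)]{Liu2} satisfies this condition and its dual, with ``exactly one'' in place of ``at least one''. A {\it slice} is a sincere convex half-cut which never contains both $X$ and $\tau X$. We shall use the following facts from \cite{HaR} and \cite[(4.2)]{Rin}; see also \cite[(1.9)]{Liu2}. The algebra $A$ is tilted if and only if $\Ga_A$ has a slice. A slice is faithful and has $n$ vertices. The ordinary quiver of a tilted algebra has no oriented cycle. In particular, the slices are precisely the sectional thick slices.

\medskip

For a finite subquiver $\Da$ of $\Ga_A$, we shall always write
$$T=\bigoplus_{Z\in\Da}Z,\qquad B=A/\ann(\Da),\qquad \La=\End_A(T),\qquad \wB=\End_\La(T).$$
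Thus $B$ is a subalgebra of $\wB$. The algebra $\wB$ acts on every module in $\add T$, and commutes with all $A$-linear maps between such modules. We say that a module {\it avoids} $\Da$ if it has no direct summand in $\Da$. The maps in $\add T$ which factor through a module avoiding $\Da$ form an ideal $J$, contained in the radical. Hence $J$ is nilpotent, and
$$J=0 \ \mbox{ if and only if $\Da$ is weakly convex.}$$
We write $H(X,Y)=\Hom_A(X,Y)/J(X,Y)$ for $X,Y\in\add T$, and $H=\La/J$.

\medskip

We view left $\La$-modules as covariant additive functors on $\add T$. The projective ones are the $\Hom_A(X,-)$ with $X\in\add T$. For an idempotent $e\in A$, the $\La$-module $eT$ is the functor $\Hom_A(Ae,-)$. For a $\La$-module $V$, put $\dv V=(\ell(V(Z)))_{Z\in\Da}$. Any vector $x\in\mathbb Z^\Da$ is extended to $\add T$ by the rule $x(X\oplus Y)=x(X)+x(Y)$.

\medskip

For $Z\in\Da$, we write a minimal right almost split map and its kernel as
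$$0\longrightarrow \tau Z\xrightarrow{\ \alpha=(\alpha_1,\alpha_2)^t\ } E_Z\oplus E'_Z\xrightarrow{\ \beta=(\beta_1,\beta_2)\ } Z,$$
where $E_Z\in\add T$ and $E'_Z$ avoids $\Da$. Put $Z^*=\tau Z$ if $\tau Z\in\Da$ and $E_Z\ne0$, and put $Z^*=0$ otherwise. Then $\Da$ is sectional if and only if all the $Z^*$ are zero.

\begin{Defn}
For $x,y\in\mathbb Z^\Da$, we define
$$\langle x,y\rangle=\sum_{Z\in\Da}\frac{x(Z)-x(E_Z)+x(Z^*)}{c_Z}\;y(Z),\qquad q(x)=\langle x,x\rangle .$$
Moreover, we put $x_i=\dv e_iT=(\ell(e_iZ))_{Z\in\Da}$ and $q(\Da)=q(\dv T)$.
\end{Defn}

\noindent{\sc Remark.} The number $x_i(Z)/d_i$ is the multiplicity of the $i$-th simple module in $Z$, and $\dv T=(\ell(Z))_{Z\in\Da}$. Explicitly,
$$q(x)=\sum_{Z}\frac{x(Z)^2}{c_Z}-\sum_{Y,Z}\frac{\ell(\Irr(Y,Z))}{c_Yc_Z}\,x(Y)x(Z)+\sum_{Z}\frac{x(Z^*)x(Z)}{c_Z}.$$
Since $c_{\tau Z}=c_Z$ for $Z$ non-projective, $q$ is unchanged when $\Da$ is replaced by its dual in $\Ga_{A^{\rm op}}$. If $R$ is an algebraically closed field and $\Da$ is sectional, then $c_Z=d_i=1$ and $q$ is the Tits form of $\Da$, with arrows counted by multiplicity.

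\begin{Lemma}\label{euler}
Let $\Da$ be a finite subquiver of $\Ga_A$.
\begin{enumerate}[$(1)$]
\item For $Z\in\Da$, let $S_Z$ be the simple top of $H(-,Z)$. Then $\alpha_1$ and $\beta_1$ induce an exact sequence
$$H(-,Z^*)\longrightarrow H(-,E_Z)\longrightarrow H(-,Z)\longrightarrow S_Z\longrightarrow0.$$
\item Let $H(T^1,-)\to H(T^0,-)\to V\to0$ be a minimal projective presentation of an $H$-module $V$. If $y\in\mathbb Z^\Da$ has non-negative coordinates, then
$$y(T^0)-y(T^1)\le\langle\dv V,y\rangle.$$
Equality holds if $V(Z^*)\to V(E_Z)$ is injective for all $Z\in\Da$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Radical maps ending in $Z$ factor through $\beta$, and maps factoring through $E'_Z$ lie in $J$. Hence the sequence is a complex, exact at $H(-,Z)$. Let $g:X\to E_Z$ be a map in $\add T$ with $\beta_1g=vu$, where $u:X\to M$ and $v:M\to Z$, with $M$ avoiding $\Da$. As $v$ is radical, $v=\beta w$ for some $w$. Then $(g,0)^t-wu=\alpha h$ for some $h:X\to\tau Z$, so $g\equiv\alpha_1h$ modulo $J$. If $Z^*=0$, then $\alpha_1h\in J$. This proves exactness at $H(-,E_Z)$.

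(2) Let $m^j_Z$ be the multiplicity of $Z$ in $T^j$. By minimality, $\Tor^H_j(S_Z,V)$ has length $c_Zm_Z^j$ for $j=0,1$. By (1), these two groups are the homology of $V(Z^*)\to V(E_Z)\to V(Z)$ at the last term and at the middle term. Therefore
$$c_Z(m^0_Z-m^1_Z)\le \ell(V(Z))-\ell(V(E_Z))+\ell(V(Z^*)),$$
with equality if the first map is injective. Multiply by $y(Z)/c_Z$ and sum over $Z$.
\end{proof}

\section{Main results}

We begin with the inequality. Its proof gives two numerical tests for weak convexity as well.

\begin{Prop}\label{ineq}
Let $\Da$ be a finite subquiver of $\Ga_A$.
\begin{enumerate}[$(1)$]
\item We have $\ell(B)\le q(\Da)$, and equality implies that $\Da$ is weakly convex.
\item If $q(x_i)\le d_i$ for $i=1,\ldots,n$, then $\Da$ is weakly convex.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $e\in A$ be an idempotent, and let $L$ be a $\La$-submodule of $eT$. A projective cover $\Hom_A(T^0,-)\to L\subseteq\Hom_A(Ae,-)$ is induced by a map $\xi:Ae\to T^0$. The components of $\xi(e)$ generate $L$, so the kernel of $\xi$ is
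$$I(L)=\{a\in Ae\mid aL=0\}.$$
Write $\Coker\xi=C_1\oplus C_2$, where $C_1\in\add T$ and $C_2$ avoids $\Da$. On $\add T$, we have an exact sequence
$$0\longrightarrow\Hom_A(C_1\oplus C_2,-)\longrightarrow\Hom_A(T^0,-)\longrightarrow L\longrightarrow0.$$
The maps factoring through $C_2$ lie in $J$. Reducing modulo $J$ therefore gives a projective presentation
$$H(C_1,-)\longrightarrow H(T^0,-)\longrightarrow L/JL\longrightarrow0,$$
in which $H(T^0,-)\to L/JL$ is a projective cover. Thus the module $T^1$ in a minimal presentation of $L/JL$ is a direct summand of $C_1$. By Lemma \ref{euler}(2),
$$\ell\big(e(Ae/I(L))\big)=\ell(eT^0)-\ell(e\Coker\xi)\le\ell(eT^0)-\ell(eT^1)\le\langle\dv L/JL,\ \dv eT\rangle.$$
Taking $L=J^keT$ and summing over $k\ge0$, we obtain
\begin{equation}\label{sum}
\sum_{k\ge0}\ell\big(e(Ae/I(J^keT))\big)\le q(\dv eT).
\end{equation}

For $e=1$, the term with $k=0$ is $\ell(B)$. The term with $k=1$ is positive unless $JT=0$, that is, unless $J=0$. This proves (1).

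If $J\neq0$, then $Je_iT\ne0$ for some $i$. For $e=e_i$ and $k=0,1$, the module $Ae/I(J^keT)$ is then a non-zero quotient of $Ae_i$, so it contributes at least $d_i$ to \eqref{sum}. Hence $q(x_i)\ge2d_i$, which proves (2).
\end{proof}

For a weakly convex subquiver, the form measures $\wB$ exactly.

\begin{Lemma}\label{wc}
Let $\Da$ be a finite weakly convex subquiver of $\Ga_A$.
\begin{enumerate}[$(1)$]
\item If $Z^*\ne0$, then $E'_Z=0$. Moreover, $\Da$ is sectional if and only if $\La$ is hereditary.
\item A minimal left $\add T$-approximation $\xi:B\to T^0$ is injective, with cokernel $T^1\oplus C$, where $T^1\in\add T$, $C\cong\wB/B$ and $\Hom_A(C,T)=0$.
\item For idempotents $e,f\in A$, we have $\langle\dv eT,\dv fT\rangle=\ell(f\wB e)$. In particular, $q(\Da)=\ell(\wB)$.
\item If $B+\rad\wB=\wB$, then $B=\wB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Suppose that $Z^*\ne0$. Then $\beta_1\alpha_1=-\beta_2\alpha_2\in J=0$. Hence $(\alpha_1,0)^t=\alpha u$ for some $u\in\End_A(\tau Z)$. Since $\alpha_1u=\alpha_1\neq0$, the map $u$ is not nilpotent, so it is invertible. Now $\alpha_2u=0$ gives $\alpha_2=0$, and so $E'_Z=0$. In particular, $\alpha_1$ is injective. The sequence in Lemma \ref{euler}(1) is thus a minimal projective resolution of $S_Z$ for every $Z\in\Da$, and the second assertion follows.

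(2) The map $\xi$ is injective because $T$ is a faithful $B$-module. Write its cokernel as $T^1\oplus C$, with $T^1\in\add T$ and $C$ avoiding $\Da$. As $C$ is a quotient of $T^0$ and $J=0$, we have $\Hom_A(C,T)=0$. The epimorphism $p:T^0\to T^1$ therefore induces a projective resolution of $\La$-modules
$$0\longrightarrow\Hom_A(T^1,-)\longrightarrow\Hom_A(T^0,-)\longrightarrow T\longrightarrow0.$$
Applying $\Hom_\La(-,T)$, we find that $\Ext^1_\La(T,T)=\Coker p=0$, and that $b\mapsto b\,\xi(1)$ identifies $\wB$ with $\Ker p$. Hence $\wB/B\cong C$.

(3) As direct summands of the $\La$-module $T$, the modules $eT$ and $fT$ have projective dimension at most one and satisfy $\Ext^1_\La(eT,fT)=0$. Let $\Hom_A(U^j,-)$, $j=0,1$, be the terms of a minimal projective resolution of $eT$. Then
$$\ell(f\wB e)=\ell(\Hom_\La(eT,fT))=\ell(fU^0)-\ell(fU^1).$$
By (1), the maps $eZ^*\to eE_Z$ are injective, so the case of equality in Lemma \ref{euler}(2) applies.

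(4) Statement (2) for $A^{\rm op}$ gives $\Hom_{A^{\rm op}}(\wB/B,DT)=0$, that is, $(\wB/B)\otimes_AT=0$. Thus $t\mapsto1\otimes t$ maps $T$ onto $\wB\otimes_AT$, and so $b\otimes t=1\otimes bt$ for all $b\in\wB$ and $t\in T$. It follows that every $A$-linear map from a module in $\add T$ to a $\wB$-module is $\wB$-linear.

Suppose that $C\ne0$, and choose a simple quotient $S$ of $C$. The nilpotent ideal $B\cap\rad\wB$ of $B$ annihilates $S$, and $B/(B\cap\rad\wB)=\wB/\rad\wB$ by hypothesis. So the $B$-module structure of $S$ extends to $\wB$. The composite $T^0\to C\to S$ is then $\wB$-linear. It vanishes on $\xi(1)$, and hence on $\wB\,\xi(1)=\Ker p$. This is absurd, since $\Ker p$ maps onto $C$.
\end{proof}

The next two lemmas relate the equality $B=\wB$ to half-cuts. For slices, an approximation property of the kind used in the first one appears in \cite[(2.2)]{APT}.

\begin{Lemma}\label{half}
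Let $\Da$ be a finite half-cut of $\Ga_A$.
\begin{enumerate}[$(1)$]
\item If $M$ avoids $\Da$, then every map from $M$ to a module in $\add T$ factors through a module in $\add\tau T$ which avoids $\Da$.
\item If $\Da$ is weakly convex, then $B=\wB$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The half-cut condition says that $E'_Z\in\add\tau T$ for all $Z\in\Da$. A map $M\to Z$ is radical, so it has the form $\beta_1f_1+\beta_2f_2$. The second summand factors as required. Repeat the argument with the components of $f_1:M\to E_Z$. After $r$ steps, the remaining summand factors through a composite of $r$ radical maps in $\add T$, which vanishes for large $r$.

(2) Let $p:T_0\to DB$ be a minimal right $\add T$-approximation. It is surjective, since $T$ is faithful over $B$. Let $K$ be its kernel. Auslander's defect formula \cite[Section IV.4]{ARS} says that, for the sequence $0\to K\to T_0\to DB\to0$, the surjectivity of $\Hom_A(T,p)$ is equivalent to that of $\Hom_A(T_0,\tau T)\to\Hom_A(K,\tau T)$.

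Let $M$ be a direct summand of $K$ which avoids $\Da$. By (1), its inclusion in $T_0$ factors as $M\xrightarrow{u}N\xrightarrow{v}T_0$, where $N\in\add\tau T$ avoids $\Da$. The map $u$ extends to $K$, and hence to a map $w:T_0\to N$. Since $vw\in J=0$, we get $vu=0$, and so $M=0$. Therefore $K\in\add T$. Lemma \ref{wc}(2), applied to $A^{\rm op}$ and $Dp$, now gives $\wB/B=0$.
\end{proof}

\begin{Lemma}\label{three}
Let $\Da$ be a finite, faithful and weakly convex subquiver of $\Ga_A$ with $A=\wB$. Let $\cL$, respectively $\cR$, consist of the modules in $\Ga_A\setminus\Da$ which are cogenerated, respectively generated, by $T$.
\begin{enumerate}[$(1)$]
\item The vertex set of $\Ga_A$ is the disjoint union of $\cL,\Da,\cR$, and there is no non-zero map from one of these three classes to an earlier one.
\item Each $X\in\cL$ admits an exact sequence $0\to X\to T'\to T''\to0$ with $T',T''\in\add T$. Moreover, $X$ is not injective, and $\tau^-X\in\cL\cup\Da$. The dual statement holds for $\cR$.
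\item The subquiver $\Da$ is a thick slice.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $J=0$, we have $\Hom_A(\cR,T)=0$ and $\Hom_A(T,\cL)=0$. Hence $\Hom_A(\cR,\cL)=0$, and the three classes are disjoint.

Let $X\in\Ga_A\setminus\Da$. Lemma \ref{wc}(2) gives an exact sequence $0\to A\to T^0\to T^1\to0$. Pushing out its $m$-th power along an epimorphism $A^m\to X$, we obtain
$$0\longrightarrow X\longrightarrow Y\longrightarrow T''\longrightarrow0,$$
where $T''=(T^1)^m$ and $Y$ is a quotient of $(T^0)^m$. Write $Y=T'\oplus Y'$, where $T'\in\add T$ and $Y'$ avoids $\Da$. Then $Y'\in\add\cR$, so $Y'\to T''$ is zero. Consequently, $T'\to T''$ is surjective and $X\cong Y'\oplus\Ker(T'\to T'')$. As $X$ is indecomposable, either $X\cong Y'$ lies in $\cR$, or $X\cong\Ker(T'\to T'')$ lies in $\cL$. This proves (1) and gives the sequence in (2).

For $X\in\cL$, this sequence does not split, so $X$ is not injective. It is therefore the target of a morphism from the almost split sequence starting in $X$ which is the identity on $X$. The induced map $\tau^-X\to T''$ is non-zero, since the almost split sequence does not split. Hence $\tau^-X\notin\cR$. The hypotheses of the lemma are self-dual, so (2) follows.

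By (1), $\Da$ is convex. Let $X\to Y$ be an arrow with $Y\in\Da$ and $X\notin\Da$. Then $X\in\cL$. The arrow $Y\to\tau^-X$ shows that $\tau^-X\notin\cL$, and so $\tau^-X\in\Da$ by (2).
\end{proof}

We can now describe the subquivers for which the bound is attained.

\begin{Theo}\label{equality}
Let $A$ be an artin algebra, let $\Da$ be any finite full subquiver of $\Ga_A$, and put $B=A/\ann(\Da)$. Then
$$\ell(B)\le q(\Da).$$
Equality holds if and only if $\Da$ is weakly convex in $\Ga_A$ and is a thick slice of $\Ga_B$. In that case, the following conditions are equivalent.
\begin{enumerate}[$(1)$]
\item The algebra $B$ is tilted, and $\Da$ is a slice of $\Ga_B$.
\item The subquiver $\Da$ is sectional in $\Ga_A$.
\item The number of vertices of $\Da$ is at most the number of simple $B$-modules.
\end{enumerate}
\end{Theo}

\begin{proof}
By Proposition \ref{ineq}(1) and Lemma \ref{wc}(3), the inequality holds, and it is an equality if and only if $\Da$ is weakly convex in $\Ga_A$ and $B=\wB$. Assume that $\Da$ is weakly convex in $\Ga_A$. Then it is also weakly convex in $\Ga_B$, and $\La$ and $\wB$ are unchanged if $A$ is replaced by $B$. By Lemmas \ref{half}(2) and \ref{three}(3), applied to $B$, we have $B=\wB$ if and only if $\Da$ is a thick slice of $\Ga_B$.

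Assume now that equality holds. By Lemma \ref{wc}(1), being sectional in $\Ga_A$ and being sectional in $\Ga_B$ are both equivalent to $\La$ being hereditary. Thus (1) and (2) are equivalent, and (1) implies (3). By Lemma \ref{three}(1) and (2), the classes of the modules in $\Da$ generate $K_0(B)$. If (3) holds, these classes are linearly independent, so no almost split sequence has all its terms in $\add T$. By Lemma \ref{wc}(1), $\Da$ is sectional.
\end{proof}

For cuts, the next statement is \cite[(2.7)]{Liu2}, and its faithful case is the sufficiency in \cite[(2.6)]{Liu2}.

\begin{Cor}\label{cor}
Let $\Da$ be a half-cut of $\Ga_A$ such that $\Hom_A(X,\tau Y)=0$ for all $X,Y\in\Da$. Then $\Da$ is finite, $\ell(B)=q(\Da)$, and $B$ is tilted with $\Da$ as a slice.
\end{Cor}

\begin{proof}
By \cite[Lemma 2]{Sko1}, the vanishing condition implies that $\Da$ has at most $n$ vertices. It also implies that $\Da$ is sectional, and that $J=0$ by Lemma \ref{half}(1). Lemmas \ref{half}(2) and \ref{wc}(3) give $\ell(B)=q(\Da)$, so Theorem \ref{equality} applies.
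\end{proof}

Theorem \ref{equality} still refers to the annihilator of $\Da$. The following result produces tilted quotient algebras from composition multiplicities alone.

\begin{Theo}\label{roots}
Let $\Da$ be a finite full subquiver of $\Ga_A$. Suppose that the non-zero vectors among $x_1,\ldots,x_n$ are pairwise distinct and satisfy $q(x_i)=d_i$. Then $\ell(B)=q(\Da)$. If $\Da$ is also sectional, then $B$ is tilted with $\Da$ as a slice.
\end{Theo}

\begin{proof}
By Proposition \ref{ineq}(2), $\Da$ is weakly convex. Suppose that $x_i\ne0$. By Lemma \ref{wc}(3), $e_i\wB e_i$ has length $d_i$. Its subring $e_iBe_i$ is a non-zero quotient of the local ring $e_iAe_i$, and so has length at least $d_i$. Hence $\End_\La(e_iT)=e_i\wB e_i=e_iBe_i$ is a division ring, and $e_iT$ is an indecomposable $\La$-module.

Write $1\in A$ as a sum of primitive orthogonal idempotents, and let $e,f$ be two of them, possibly equal, with $eT\neq0$ and $fT\ne0$. If $Ae\cong Af$, then some $u\in fAe$ induces an isomorphism $eT\to fT$, and $f\wB e=u\,e\wB e=u\,eBe\subseteq B$. Otherwise, the indecomposable $\La$-modules $eT$ and $fT$ have different length vectors, and so $f\wB e=\Hom_\La(eT,fT)\subseteq\rad\wB$. Thus $B+\rad\wB=\wB$. By Lemma \ref{wc}(3) and (4), $\ell(B)=\ell(\wB)=q(\Da)$. The last assertion follows from Theorem \ref{equality}.
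\end{proof}

\noindent{\sc Example.} Let $A$ be a connected self-injective Nakayama algebra over an algebraically closed field, with $n\ge2$ simple modules and Loewy length at least $n+2$. Let $X_j$ be the uniserial module of length $j$ with a fixed socle, and let $\Da$ be the sectional path $X_1\to\cdots\to X_n$. The $x_i$ are the $n$ non-zero vectors $(0,\ldots,0,1,\ldots,1)$, so Theorem \ref{roots} applies. However, both hypotheses of \cite[(2.7)]{Liu2} fail. The arrow $\tau X_{n+1}\to X_n$ shows that $\Da$ is not even a half-cut, and $\Hom_A(X_n,\tau X_n)\ne0$ because the top of $X_n$ is isomorphic to the socle of $\tau X_n$.

\medskip

We come to the characterization announced in the introduction.

\begin{Theo}\label{main}
Let $A$ be an artin algebra with $n$ simple modules. Let $\Da$ be a finite full subquiver of $\Ga_A$ which is sectional or has at most $n$ vertices. The following conditions are equivalent.
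\begin{enumerate}[$(1)$]
\item The subquiver $\Da$ is a slice.
\item The subquiver $\Da$ is faithful, and $q(\Da)\le\ell(A)$.
\item The vectors $x_1,\ldots,x_n$ are pairwise distinct, $q(x_i)=d_i$ for every $i$, and $q(\Da)\ge\ell(A)$.
\end{enumerate}
In particular, $A$ is tilted if and only if $\Ga_A$ has such a subquiver satisfying $(2)$, if and only if it has one satisfying $(3)$.
\end{Theo}

\begin{proof}
If (3) holds, then Theorem \ref{roots} gives $\ell(B)=q(\Da)\ge\ell(A)$. Hence $B=A$, and (2) holds. By Theorem \ref{equality}, (2) implies (1).

Assume (1). Then $A=\wB$ by Lemma \ref{half}(2). By Lemma \ref{wc}(3), $q(\Da)=\ell(A)$ and $\langle x_j,x_i\rangle=\ell(e_iAe_j)$. The ordinary quiver of the tilted algebra $A$ has no oriented cycle. So $e_iAe_i$ is a division ring, which gives $q(x_i)=d_i$. For $i\ne j$, one of $e_iAe_j$ and $e_jAe_i$ is zero. Thus one of $\langle x_j,x_i\rangle$ and $\langle x_i,x_j\rangle$ is zero, and so $x_i\neq x_j$.
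\end{proof}

\noindent{\sc Example.} No hypothesis can be removed from the criterion in (3). Each algebra below is taken over an algebraically closed field $k$ and is not tilted, and in each case only the indicated hypothesis fails.

(1) Let $A=k[t]/(t^4)$ and $\Da=\{k[t]/(t^2)\}$. Then $q(\Da)=4=\ell(A)$, but $q(x_1)=4$.

(2) Let $A$ be given by an oriented cycle of length two, with radical squared zero, and let $\Da$ consist of one projective module. Then $q(\Da)=4=\ell(A)$ and $q(x_1)=q(x_2)=1$, but $x_1=x_2$.

(3) As in the example following \cite[(2.6)]{Liu2}, let $A$ be given by an oriented cycle of length three, with radical squared zero. Let $\Da$ be a path $P\to S\to P'$, with $S$ simple and $P,P'$ projective. The $x_i$ are the distinct roots $(1,0,0)$, $(1,1,1)$ and $(0,0,1)$, but $q(\Da)=5<6=\ell(A)$.

(4) Let $A$ be given by the linearly oriented quiver $\mathbb A_4$, with radical squared zero, and let $\Da=\Ga_A$. Condition (3) holds with $q(\Da)=7=\ell(A)$, but $\Da$ has seven vertices and is not sectional. Here $A$ has global dimension three.

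\medskip

It remains to see which algebras attain the bound when meshes are allowed. A component of $\Ga_A$ is {\it generalized standard} if the infinite radical vanishes between its modules, and {\it almost acyclic} if only finitely many of its modules lie on oriented cycles. By \cite[(3.1)]{RS}, a connected artin algebra is {\it generalized double tilted} if and only if its Auslander-Reiten quiver has a faithful component with these two properties.

\begin{Theo}\label{gdt}
A connected artin algebra $A$ is generalized double tilted if and only if $\Ga_A$ has a finite faithful full subquiver $\Da$ with $q(\Da)\le\ell(A)$.
\end{Theo}

\begin{proof}
Let $\cC$ be a faithful, generalized standard and almost acyclic component. It has only finitely many non-periodic $\tau$-orbits by \cite[(2.3)]{Sko3}. Since periodic modules lie on oriented cycles, $\cC$ has only finitely many $\tau$-orbits in all. Choose a finite faithful subset of $\cC$ which meets every $\tau$-orbit, and let $\Da$ consist of the modules on paths in $\cC$ with end-points in this subset. In an almost acyclic component, only finitely many modules lie on paths between two given ones \cite[(2.6)]{LX}, so $\Da$ is finite.

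Suppose that a composite $X\to Z\to Y$ is non-zero, with $X,Y\in\Da$ and $Z\in\Ga_A$. Neither factor lies in the infinite radical, so $Z$ lies on a path in $\cC$ from $X$ to $Y$. Thus $\Da$ is weakly convex. Next, let $X\to Y$ be an arrow with $Y\in\Da$. If $\tau^mX\in\Da$ for some $m\ge0$, then $X\in\Da$. Otherwise, $\tau^{-m}X\in\Da$ for some $m\ge1$, and the arrow $Y\to\tau^-X$ gives $\tau^-X\in\Da$. Hence $\Da$ is a half-cut, and $q(\Da)=\ell(A)$ by Lemmas \ref{half}(2) and \ref{wc}(3).

Conversely, let $\Da$ be finite and faithful with $q(\Da)\le\ell(A)$. By Theorem \ref{equality}, $\Da$ is a thick slice and $A=\wB$. We use the classes $\cL$ and $\cR$ of Lemma \ref{three}.

We claim that $\Da\cup\tau\Da$ is again a thick slice. It is contained in $\cL\cup\Da$. Let $X\in\Da$ with $\tau X\in\cL$, and let $\tau X\to W$ be a non-zero map with $W\in\cL$. As $\cL$ contains no injective module, this map does not factor through an injective module. Hence $\Hom_A(X,\tau^-W)\ne0$, and so $\tau^-W\in\Da$ by Lemma \ref{three}. In view of Lemma \ref{three}(1), it follows that $\Da\cup\tau\Da$ is convex. Moreover, an arrow $W\to\tau X$ has $W\in\cL$ and yields an arrow $\tau^-W\to X$, whence $\tau^-W\in\Da\cup\tau\Da$. This proves the claim. Since $q$ is self-dual, Theorem \ref{equality} shows that the dual of a thick slice is a thick slice. So $\Da\cup\tau^-\Da$ is also a thick slice.

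Let $\cC$ be the union of the $\tau$-orbits which meet $\Da$. By iteration, every finite subset of $\cC$ lies in a thick slice contained in $\cC$. The half-cut condition and its dual then show that $\cC$ is a union of components. We now use \cite[(1.7)]{Liu2}: on a finite weakly convex subquiver the infinite radical vanishes, and such a subquiver is connected if its endomorphism algebra is. A central idempotent of $\La$ is a central idempotent of $\wB=A$, so $\La$ is connected. Therefore $\cC$ is a single component, which is faithful and generalized standard.

Finally, an oriented cycle in $\cC$ lies in one of $\cL$, $\Da$ and $\cR$. Suppose that it lies in $\cL$. Its vertices have the form $\tau^mX$ with $X\in\Da$ and $m>0$. Applying $\tau^-$ repeatedly and using Lemma \ref{three}(2), we obtain a cycle $\sigma$ in $\cL$ such that $\tau^-\sigma$ lies in $\Da$. By \cite{BaS}, every oriented cycle in $\Ga_A$ passes through some module $W$ together with $\tau^-W$. For $\sigma$, this gives $\tau^-W\in\cL\cap\Da$, a contradiction. Dually, no oriented cycle of $\cC$ lies in $\cR$. As $\Da$ is finite, $\cC$ is almost acyclic.
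\end{proof}

\begin{thebibliography}{99}

\bibitem{Ass} I. Assem, {\it Left sections and the left part of an artin algebra}, Colloq. Math. 116 (2009), 273--300.

\bibitem{APT} I. Assem, M. I. Platzeck and S. Trepode, {\it On the representation dimension of tilted and laura algebras}, J. Algebra 296 (2006), 426--439.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal{\o}, {\it Representation Theory of Artin Algebras}, Cambridge Stud. Adv. Math. 36, Cambridge University Press, 1995.

\bibitem{Bak} {\O}. Bakke, {\it Some characterizations of tilted algebras}, Math. Scand. 63 (1988), 43--50.

\bibitem{BaS} R. Bautista and S. O. Smal{\o}, {\it Nonexistent cycles}, Comm. Algebra 11 (1983), 1755--1767.

\bibitem{Bon} K. Bongartz, {\it Algebras and quadratic forms}, J. London Math. Soc. 28 (1983), 461--469.

\bibitem{GT} V. Gubitosi and H. Treffinger, {\it Algebras determined by $\tau$-slices}, arXiv:2511.11827.

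\bibitem{HaR} D. Happel and C. M. Ringel, {\it Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{Iya} O. Iyama, {\it $\tau$-categories II: Nakayama pairs and rejective subcategories}, Algebr. Represent. Theory 8 (2005), 449--477.

\bibitem{JMS} A. Jaworska, P. Malicki and A. Skowro\'nski, {\it Tilted algebras and short chains of modules}, Math. Z. 273 (2013), 19--27.

\bibitem{Liu1} S. Liu, {\it Tilted algebras and generalized standard Auslander-Reiten components}, Arch. Math. 61 (1993), 12--19.

\bibitem{Liu2} S. Liu, {\it Another characterization of tilted algebras}, Arch. Math. 104 (2015), 111--123. Numbering as in the arXiv version of September 2014.

\bibitem{LX} S. Liu and J. Xu, {\it Auslander-Reiten components with bounded short cycles}, arXiv:1701.02794.

\bibitem{RS} I. Reiten and A. Skowro\'nski, {\it Generalized double tilted algebras}, J. Math. Soc. Japan 56 (2004), 269--288.

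\bibitem{Rin} C. M. Ringel, {\it Tame Algebras and Integral Quadratic Forms}, Lecture Notes in Math. 1099, Springer, 1984.

\bibitem{Sko1} A. Skowro\'nski, {\it Regular Auslander-Reiten components containing directing modules}, Proc. Amer. Math. Soc. 120 (1994), 19--26.

\bibitem{Sko2} A. Skowro\'nski, {\it Generalized standard Auslander-Reiten components without oriented cycles}, Osaka J. Math. 30 (1993), 515--527.

\bibitem{Sko3} A. Skowro\'nski, {\it Generalized standard Auslander-Reiten components}, J. Math. Soc. Japan 46 (1994), 517--543.

\bibitem{Tre} H. Treffinger, {\it $\tau$-tilting theory and $\tau$-slices}, J. Algebra 481 (2017), 362--392.

\end{thebibliography}

\end{document}
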